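\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
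\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

\title{Quadratic orders and Genus Theory: a link with $2^k$-descent and specializations of square ideal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textit{Keywords:} quadratic order, Picard group, Genus Theory, descent on hyperelliptic curves, sieve}

\noindent{\small\textit{MSC classes:} 11R29, 11E16, 14H25 (Primary); 11N36, 11R45 (Secondary)}

\paragraph{Abstract} Dallaporta proved that an ideal class on the curve $Y^2=f(X)$, over a principal ring of $S$-integers, has a non-trivial specialization at $X=n$ for a set of $n$ of density $1$, provided the class is not a square. We extend this to maximal orders and to every $S$. We show that it fails for squares, by giving a non-trivial class which specializes to the trivial class for a positive proportion of $n$. We then prove positive density statements for squares. When $f$ is a split cubic over any number field, specialization is injective modulo $2^k$-th powers for a positive proportion of $n$, for each $k$. Points of infinite order on such curves therefore give classes of unbounded order in real quadratic orders. In arbitrary genus, every generically non-trivial class has a positive density of non-trivial specializations if the base field is totally real, or after a finite extension of it.

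\section{Introduction}

The genus characters of Gauss determine the class of an integral binary quadratic form modulo squares. They give a convenient way to show that an ideal of a quadratic order is not principal, but they vanish on every square. This paper is mainly about squares, in the families of quadratic orders cut out on a hyperelliptic curve.

Let $K$ be a number field, $S$ a finite set of primes of $K$, and $\cO_S$ the ring of $S$-integers. Let $f\in\cO_K[X]$ be monic and square-free, of degree $2g+1\geq 3$, and let $J$ be the Jacobian of the curve $Y^2=f(X)$. For $n\in\cO_S$ put
\[
\cR_S=\cO_S[X,Y]/\langle Y^2-f(X)\rangle,\qquad R_n=\cO_S[Y]/\langle Y^2-f(n)\rangle .
\]
By Siegel's theorem $f(n)$ is a square for only finitely many $n$, which we always discard. Then $R_n$ is an order in $F_n=K(\sqrt{f(n)})$, and we write $\widetilde R_n$ for its integral closure. A class $I\in\Pic(\cR_S)$ has a generic fibre $I_K\in J(K)$, and a specialization $I_n\in\Pic(R_n)$ obtained by setting $X=n$. The following question is asked for $S=\emptyset$ in \cite[Question~1.3]{Dal}, and goes back to Agboola and Pappas \cite{AP}.

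\begin{quest}\label{quest}
Suppose that $I_K\neq0$. Is there $n\in\cO_S$ such that $I_n$ is non-trivial in $\Pic(\widetilde R_n)$, or at least in $\Pic(R_n)$?
\end{quest}

The closest earlier results are these.
\begin{itemize}
\item Over $\Q$, one can use imaginary quadratic fields. Soleng \cite{Sol} treated points of infinite order on elliptic curves, and Gillibert and Levin \cite{GL} treated torsion classes. Gillibert \cite{Gil} showed that $I_n\neq0$ in $\Pic(R_n)$ for infinitely many $n<0$. For classes of infinite order, he reached $\widetilde R_n$ when the irreducible factors of $f$ have degree at most $3$.
\item Over any $K$, Dallaporta \cite[Theorem~1.4]{Dal} proved that if $\cO_S$ is a PID and $I_K\notin2J(K)$, then $I_n\neq 0$ in $\Pic(R_n)$ for a set of $n$ of density $1$. He notes that his argument does not reach the squares, and that Soleng's argument does not reach real quadratic orders.
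\item The preprint \cite{Ban} states an existence result in real quadratic fields for a generator of the free part of the Mordell--Weil group of an elliptic curve. Such a point is again not a square.
\end{itemize}

We first observe that Dallaporta's theorem holds in the maximal order, with no condition on $S$.

\begin{theo}\label{thA}
Let $I\in\Pic(\cR_S)$ with $I_K\notin2J(K)$. The set of $n\in\cO_S$ such that $I_n$ is a square in $\Pic(\widetilde R_n)$ has density $0$, for every density in the sense of \cite[Definition~4.19]{Dal}.
\end{theo}

One would like to replace the hypothesis by $I_K\neq0$ and keep a set of density $1$ of non-trivial specializations. This is impossible. Below, lower density means the natural lower density $\underline\delta$ defined in \eqref{density}.

\begin{theo}\label{thB}
Let $f=(X-\rho_1)(X-\rho_2)(X-\rho_3)$ with $\rho_i\in\cO_K$. Assume that there is no $j$ for which both differences $\rho_i-\rho_j$, $i\neq j$, are squares in $K$. There is a finite set $S_0$ such that, for every $S\supseteq S_0$, the following holds for a set of $n\in\cO_S$ of positive lower density: $R_n=\widetilde R_n$, and $\Pic(R_n)$ has no element of order $4$.
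\end{theo}

\begin{ex}\label{counter}
Take $K=\Q$ and $f=X(X+1)(X+4)$. The pairs of differences are $(-1,-4)$, $(1,-3)$ and $(4,3)$, so Theorem~\ref{thB} applies. The point $(2,6)$ has order $4$ and its double is $(0,0)$. Hence, for every large $S$, the non-trivial class $I=\langle X,Y\rangle$ has $I_n=0$ in $\Pic(R_n)$ for a set of $n$ of positive lower density. So \cite[Theorem~1.4]{Dal} is false without the non-square hypothesis.
\end{ex}

For squares, the most one can ask in general is therefore a positive density. Our main result provides it for elliptic curves with rational $2$-torsion, over every number field, however divisible the class is.

\begin{theo}\label{thC}
Let $f$ be a cubic with three roots in $K$, let $S$ be arbitrary, and let $k\geq1$. Prescribe a sign at each real place of $K$. For a set of $n\in\cO_S$ with these signs and of positive lower density, every $I\in\Pic(\cR_S)$ satisfies
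\begin{equation}\label{descent}
I_n\in2^k\Pic(R_n)\quad\Longrightarrow\quad I_K\in2^kJ(K).
\end{equation}
In particular, if $I_K$ has even or infinite order, then $I_n\neq0$ for a set of such $n$ of positive lower density. If $I_K$ has infinite order, one can also require the order of $I_n$ to be divisible by any given power of $2$.
\end{theo}

For $K=\Q$, $S=\emptyset$ and $n>0$, this is an analogue of Soleng's theorem for real quadratic orders. For the class of Example~\ref{counter}, the trivial and the non-trivial specializations both have positive lower density. In arbitrary genus we prove the following.

\begin{theo}\label{thD}
Let $f$ have any odd degree at least $3$, and let $I\in\Pic(\cR_S)$ with $I_K\neq0$.
\begin{enumerate}
\item[(a)] If $K$ is totally real, then $I_n\neq0$ in $\Pic(R_n)$ for a set of $n$ of positive lower density.
\item[(b)] Suppose that $J[m]\subseteq J(K)$, that $I_K\notin mJ(K)$, and that $\cO_S$ is a PID in which $2m\disc(f)$ is a unit. Then $I_n\neq0$ in $\Pic(\widetilde R_n)$ for a set of $n$ of positive lower density. These hypotheses always hold for some $m$ after a finite extension of $K$ and an enlargement of $S$.
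\item[(c)] Assume Schinzel's Hypothesis (H). Then, for every $k$, the implication \eqref{descent} holds for infinitely many $n\in\cO_S$.
\end{enumerate}
\end{theo}

These results do not settle Question~\ref{quest} in full. If $K$ has a complex place, we have no unconditional answer for squares outside Theorems \ref{thC} and \ref{thD}(b), and only the latter concerns the maximal order.

The main idea is to choose $n$ so that $R_n$ is \emph{not} maximal. A prime $\fl$ of the conductor which splits in $F_n$, and has norm $1$ modulo $2^{k+1}$, supplies a new genus character. The ambiguous class that comes with it is a $2^k$-th power. With enough such primes, divisibility by $2^k$ is decided by quadratic symbols alone (Section~\ref{secorders}). It remains to show that $f(n)$ often has no unexpected divisor on which these symbols are all trivial (Section~\ref{secsieve}). We use a first moment, in the tradition of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. In polynomial families, Koymans--Pagano--Sofos \cite{KPS} and Koymans--Smith \cite{KS} bound such moments up to a constant factor, leaving the largest prime factors uncontrolled. We need a bound which tends to $0$ with the number of conductor primes, so we have to control those factors too. This is where we use that $f$ is a split cubic.

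\paragraph{Notations.} Picard groups are written additively, but we still call the elements of $2\Pic$ squares. A prime is a non-zero prime ideal $\fp$ of $\cO_K$; it has norm $N\fp$, valuation $v_\fp$, completion $K_\fp$ and Hilbert symbol $(\cdot,\cdot)_\fp$. We put $D=[K:\Q]$ and $\|t\|=\max_\sigma|\sigma(t)|^D$, where $\sigma$ runs over the complex embeddings of $K$.

Fix $b\in\cO_K$ whose prime divisors are exactly the primes of $S$, so that $\cO_S=\bigcup_jb^{-j}\cO_K$. For $P\subseteq\cO_S$ let
\begin{equation}\label{density}
\underline\delta(P)=\liminf_{j\to\infty}\ \liminf_{x\to\infty}\ \frac{\#\{n\in P\cap b^{-j}\cO_K:\|n\|\leq x\}}{\#\{n\in b^{-j}\cO_K:\|n\|\leq x\}}.
\end{equation}
A density in the sense of \cite{Dal} is a monotone, subadditive and translation invariant function on the subsets of $\cO_S$, which gives each ideal the inverse of its index. The upper density $P\mapsto1-\underline\delta(\cO_S\setminus P)$ is one. We call $P$ \emph{negligible} if, for every $\varepsilon>0$, it meets a proportion less than $\varepsilon$ of the classes modulo some non-zero ideal of $\cO_S$. A negligible set has density $0$ for every density, and also inside each lattice $b^{-j}\cO_K$.

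\section{Genus Theory and maximal orders}\label{secmax}

\begin{defi}
A finite set $\Sigma$ of primes is \emph{admissible} if $\cO_\Sigma$ is a PID in which $2\disc(f)$ is a unit, and if every class of $J(K)/2J(K)$ is represented by an invertible ideal $\langle A,Y-B\rangle$ of $\cR_\Sigma$, where $A$ divides $B^2-f$ in $\cO_\Sigma[X]$ and the resultant of $A$ and $f$ is a unit. We fix one such ideal in each class, with $A=1$ for the trivial class. We denote by $\cA$ the finite family of these polynomials $A$.
\end{defi}

By \cite[Proposition~4.2 and Lemma~4.10]{Dal}, every large enough finite set is admissible, and then $\Pic(\cR_\Sigma)\simeq J(K)$. For $n\in\cO_\Sigma$, specialization is thus a homomorphism
\[
\phi_n\colon J(K)\longrightarrow\Pic\big(\cO_\Sigma[\sqrt{f(n)}]\big).
\]
The ideal $\langle A,Y-B\rangle$ specializes to an invertible ideal of norm $A(n)$, and $A(n)$ is coprime to $f(n)$ in $\cO_\Sigma$. If $S\subseteq\Sigma$ and $n\in\cO_S$, then $I_n$ maps to $\phi_n(I_K)$.

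We use the injectivity of the $2$-descent map in the form of \cite[Proposition~4.11]{Dal}: if $A\in\cA$ belongs to a non-trivial class and $u\in K^\times$, then $uA(\rho)$ is a non-square in $K(\rho)$ for some root $\rho$ of $f$. The same holds for $A=1$ and $u$ a non-square, because $f$ has a root of odd degree.

The next lemma is a variant modulo $\fp^2$ of the modular criterion of \cite[\S4.2]{Dal}.

\begin{lem}\label{local}
Let $P\in K[X]$, and let $\rho$ be a root of $f$ such that $P(\rho)$ is not a square in $K(\rho)$. There is a set of primes $\fp$ with $\sum1/N\fp=\infty$, each equipped with a root $\rho_\fp\in K_\fp$ of $f$, such that
\[
v_\fp(n-\rho_\fp)=1\quad\Longrightarrow\quad v_\fp(f(n))=1\ \text{ and }\ (P(n),\pm f(n))_\fp=-1 .
\]
Consequently, the set of $n\in\cO_S$ for which one of the quaternion algebras $(P(n),\pm f(n))$ splits is negligible.
\end{lem}

\begin{proof}
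Consider the primes of $K(\rho)$ of degree $1$ modulo which $P(\rho)$ is a non-residue. By Chebotarev's theorem, the primes $\fp$ below them satisfy $\sum 1/N\fp=\infty$. Discard those in $S$ and those dividing $2\disc(f)$ or a denominator of $P$. For each remaining $\fp$, one such prime above it gives an embedding $K(\rho)\to K_\fp$; let $\rho_\fp$ be the image of $\rho$. If $v_\fp(n-\rho_\fp)=1$, then $f(n)$ is a uniformizer and $P(n)$ is a non-square unit, which gives the symbols. This condition holds on a proportion $(N\fp-1)/N\fp^2$ of the classes modulo $\fp^2$. The last assertion follows from the Chinese Remainder Theorem.
\end{proof}

\begin{prop}\label{genus}
Let $\Sigma\supseteq S$ be admissible. Every $n\in\cO_S$ outside a negligible set satisfies:
\begin{enumerate}
\item[\rm(G)] if $u\in\cO_\Sigma^\times$, $A\in\cA$, and $uA(n)$ is a norm from $F_n$, then $A=1$ and $u$ is a square.
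\end{enumerate}
If {\rm(G)} holds and $L\in J(K)\setminus2J(K)$, then $\phi_n(L)$ is not a square, even in the Picard group of the maximal $\cO_\Sigma$-order of $F_n$.
\end{prop}

\begin{proof}
There are finitely many $u$ modulo squares, so the first assertion follows from Lemma~\ref{local} applied to the polynomials $uA$. Let $\langle A,Y-B\rangle$ represent $L$ modulo $2J(K)$. If its specialization equals $\beta\fb^2$ in the maximal order, take norms. Since $\cO_\Sigma$ is a PID, we get $uA(n)=N(\beta)s^2$ with $u$ a unit and $s\in K^\times$. This contradicts (G).
\end{proof}

Theorem~\ref{thA} follows, since a square in $\Pic(\widetilde R_n)$ remains a square when the primes of $\Sigma$ are inverted.

\section{Genus Theory in a non-maximal order}\label{secorders}

In this Section, $\Sigma$ is admissible, $\cO=\cO_\Sigma$ and $k\geq1$. For $n\in\cO$ we write $R=\cO[\sqrt{f(n)}]$, and a bar denotes conjugation.

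\subsection{Ambiguous classes}

Let $K_k$ be obtained from the splitting field of $f$ by adjoining the $2^{k+1}$-th roots of unity and the square roots of all its $\Sigma$-units. This is a finite extension of $K$, unramified at the primes outside $\Sigma$. A \emph{conductor prime} is a prime $\fl\notin\Sigma$ which splits completely in $K_k$. For each of them, fix a root $\rho_\fl\in K_\fl$ of $f$ and a uniformizer $\pi_\fl$. We shall impose the condition
\begin{equation}\label{cond}
n\equiv\rho_\fl+\pi_\fl^2\pmod{\fl^3}.
\end{equation}
The differences of the roots of $f$ and the numbers $A(\rho_\fl)$ are $\Sigma$-units. So \eqref{cond} implies that $v_\fl(f(n))=2$, and that all the $n-\rho$, for $\rho$ a root of $f$, and all the $A(n)$, for $A\in\cA$, are squares in $K_\fl$. The units of $\cO$ are also squares in $K_\fl$.

Let $R_\fp$ be the completion of $R$ at a prime $\fp\notin\Sigma$. The group of invertible fractional ideals of $R$ is $\bigoplus_\fp(F_n\otimes K_\fp)^\times/R_\fp^\times$. An ideal whose local generators all lie in the groups $K_\fp^\times$ comes from $\cO$, and so is principal. For $\fp\mid f(n)$, let $\fr_\fp$ be the ideal generated by $\sqrt{f(n)}$ at $\fp$ and by $1$ elsewhere. Its class $r_\fp$ satisfies $2r_\fp=0$.

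\begin{lem}\label{ambig}
If $n$ satisfies {\rm(G)}, the classes $r_\fp$ generate $\Pic(R)[2]$. If $n$ satisfies \eqref{cond} at a conductor prime $\fl$, then $r_\fl\in2^k\Pic(R)$.
\end{lem}

\begin{proof}
The first assertion is the classical description of ambiguous classes. Let $\fa$ have order dividing $2$. Since $\fa\bar\fa$ is principal, $\fa=\beta\bar\fa$ for some $\beta\in F_n^\times$. The norm of $\beta$ is a unit, hence a square by (G), so we may assume that it is $1$. By Hilbert's Theorem~90 we may then assume that $\fa=\bar\fa$. If $a+a'\sqrt{f(n)}$ generates $\fa$ at $\fp$, then so does the pair $a$, $a'\sqrt{f(n)}$, because $2$ is a unit. If $\fp\nmid f(n)$, this gives a generator in $K_\fp^\times$. If $\fp\mid f(n)$, the ring $R_\fp$ is local, so one of the two elements is a generator. Hence the class of $\fa$ is a sum of classes $r_\fp$.

For the second assertion, $F_n\otimes K_\fl=K_\fl\times K_\fl$, and $K_\fl$ contains a root of unity $\zeta$ of order $2^{k+1}$. So $\sqrt{f(n)}=(s,-s)=s\cdot(1,\zeta)^{2^k}$ with $s\in K_\fl^\times$.
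\end{proof}

\subsection{The link with $2^k$-descent}

\begin{theo}\label{crit}
Let $\cL$ be a finite set of conductor primes. Let $n\in\cO$ satisfy {\rm(G)}, satisfy \eqref{cond} for all $\fl\in\cL$, and have $v_\fp(f(n))\leq1$ for all $\fp\notin\Sigma\cup\cL$. Let $d\in\cO$ generate the product of the primes outside $\Sigma\cup\cL$ which divide $f(n)$. Assume:
\begin{enumerate}
\item[$(\star)$] if $e$ divides $d$ in $\cO$, if $e$ is a square modulo every $\fl\in\cL$, and if $eA(n)$ is a norm from $F_n$ for some $A\in\cA$, then $e\in f_1(n)\,\cO^\times K^{\times2}$ for some monic divisor $f_1$ of $f$ in $K[X]$.
\end{enumerate}
Then $\phi_n$ induces an injection $J(K)/2^kJ(K)\hookrightarrow\Pic(R)/2^k\Pic(R)$.
\end{theo}

\begin{proof}
Write $G=\Pic(R)$ and $\phi=\phi_n$. We first show that
\begin{equation}\label{key}
G[2]\cap\big(\phi(J(K))+2G\big)\ \subseteq\ \phi(J(K)[2])+2^kG.
\end{equation}
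Let $z$ lie in the left-hand side. By Lemma~\ref{ambig}, after changing $z$ by an element of $G[2]\cap2^kG$, we have $z=\sum_{\fp\mid e}r_\fp$ for a divisor $e$ of $d$. By assumption, one of our fixed representatives satisfies
\[
\big\langle A(n),\sqrt{f(n)}-B(n)\big\rangle\prod_{\fp\mid e}\fr_\fp=\beta\fb^2
\]
with $\beta\in F_n^\times$ and $\fb$ invertible. By weak approximation we may take $\fb$ trivial at $\cL$. For $\fl\in\cL$ the left-hand side is also trivial at $\fl$, so $\beta\in R_\fl^\times$. As $\fl\mid f(n)$, the norm of $\beta$ is then a non-zero square modulo $\fl$.

Take norms and absorb a unit into $e$. We get $eA(n)=N(\beta)s^2$ with $s\in K^\times$ prime to $\cL$. So $eA(n)$ is a norm and $e$ is a square modulo each $\fl$. Let $f_1$ be given by $(\star)$. The ideal $\langle f_1,Y\rangle$ defines a point $T\in J(K)[2]$, and $\phi(T)=\sum_{\fp\mid f_1(n)}r_\fp$. The primes outside $\Sigma\cup\cL$ which divide $f_1(n)$ are exactly those which divide $e$. Hence $z-\phi(T)\in2^kG$ by Lemma~\ref{ambig}. This proves \eqref{key}.

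We now show by induction on $j\leq k$ that $\phi(L)\in2^jG$ implies $L\in2^jJ(K)$. The case $j=1$ is Proposition~\ref{genus}. Let $1\leq j<k$ and $\phi(L)=2^{j+1}y$. By the case $j=1$, $L=2L'$ with $L'\in J(K)$. The class $\phi(L')-2^jy$ lies in the left-hand side of \eqref{key}, so $\phi(L'-T)\in2^jG$ for some $T\in J(K)[2]$. By induction $L'-T\in2^jJ(K)$, and so $L=2(L'-T)\in2^{j+1}J(K)$.
\end{proof}

When $S\subseteq\Sigma$ and $n\in\cO_S$, the conclusion of Theorem~\ref{crit} implies \eqref{descent}.

\begin{proof}[Proof of Theorem~\ref{thD}(c)]
By a lemma of Serre \cite[Lemma~4.1]{CTSD}, Hypothesis (H) implies the following. Let $V$ be a finite set of primes containing all those of residue characteristic at most $D\deg f$. Then each class of $\cO_K$ modulo an ideal supported on $V$ contains infinitely many $n$ such that, for every monic irreducible factor $P$ of $f$, the prime-to-$V$ part of $P(n)$ is prime or trivial.

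Take an admissible $\Sigma\supseteq S$ containing these small primes. Lemma~\ref{local} gives a finite set $\mathcal Q$ of primes outside $\Sigma$, and congruences modulo their squares, which force (G) and $v_\fq(f(n))=1$ for $\fq\in\mathcal Q$. Let $\pi_\fq$ generate $\fq\cO$. Since $K_k$ is unramified at $\mathcal Q$, Chebotarev's theorem gives, for each $\fq\in\mathcal Q$, a conductor prime modulo which $\pi_\fq$ is a non-residue and the other $\pi_{\fq'}$ are non-zero residues. Let $\cL$ be the set of these primes. Impose \eqref{cond} on $\cL$, and take $n$ as above with $V=\Sigma\cup\mathcal Q\cup\cL$.

We check $(\star)$. Given $e\mid d$, there is a monic divisor $f_1$ of $f$ such that $ef_1(n)$ has even valuation outside $\Sigma\cup\mathcal Q$. Modulo squares, it is a unit times a product of distinct $\pi_\fq$. If $e$ is a square at $\cL$, then so is $ef_1(n)$, and this product is empty. So Theorem~\ref{crit} applies.
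\end{proof}

\section{Density of specializations for split cubics}\label{secsieve}

In this Section $f=(X-\rho_1)(X-\rho_2)(X-\rho_3)$ with $\rho_i\in\cO_K$. Implied constants depend only on $K$ and on the parameters shown as subscripts. The variable $x$ is large in terms of everything else.

\subsection{A weighted sieve}

A fractional ideal $\fc$ is a lattice in $K\otimes\R$ with a fundamental domain of diameter $O(N\fc^{1/D})$. Hence, for $Z\geq1$, each coset of $\fc$ has
\begin{equation}\label{count}
\gamma Z+O(Z^{1-1/D})
\end{equation}
elements $t$ with $\|t\|\leq ZN\fc$, where $\gamma>0$ depends only on $K$. The same holds, with another such $\gamma$, if the signs of $t$ are prescribed.

\begin{lem}\label{sieve}
Let $C\geq1$ and $Z\geq2$, and let $\mathcal B$ be the set of $t$ in a coset of $\fc$ with $\|t\|\leq ZN\fc$. Let $\Pi$ be a set of primes of norm at most $Z^C$, at which $\fc$ has valuation $0$ and the coset is integral. For $\fp\in\Pi$, let $w_\fp\colon\cO_K/\fp\to[0,1+C/N\fp]$ have mean $1-\nu_\fp/N\fp$, with $|\nu_\fp|\leq C$. Then
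\[
\sum_{t\in\mathcal B}\ \prod_{\fp\in\Pi}w_\fp(t)\ \ll_C\ Z\exp\Big(-\sum_{\fp\in\Pi}\frac{\nu_\fp}{N\fp}\Big).
\]
\end{lem}

\begin{proof}
Dividing each $w_\fp$ by $1+C/N\fp$ changes both sides by comparable factors. So we may assume that $w_\fp\leq1$ and $0\leq\nu_\fp\leq2C$. By Mertens' theorem, we may then discard the primes of norm at most $4C$ or larger than a small fixed power of $Z$. For a square-free product $\fd$ of primes of $\Pi$ with $N\fd\leq Z$, \eqref{count} gives
\[
\sum_{t\in\mathcal B}\ \prod_{\fp\mid\fd}(1-w_\fp(t))=\gamma Z\prod_{\fp\mid\fd}\frac{\nu_\fp}{N\fp}+O(N\fd\,Z^{1-1/D}).
\]
A sieve inequality $\prod_\fp w_\fp\leq\sum_\fd\lambda_\fd\prod_{\fp\mid\fd}(1-w_\fp)$, valid for $w_\fp\in\{0,1\}$, remains valid for $w_\fp\in[0,1]$, because both sides are affine in each variable. Selberg's upper bound sieve of level $Z^{1/(4D)}$ gives the result.
\end{proof}

The lemma also applies to sums over ideals. Fix integral representatives $\fc$ of the ideal classes of $K$. For each integral ideal $\fe$, fix $t(\fe)$ with $\|t(\fe)\|\ll N\fe$ and $t(\fe)\cO_K=\fe\fc$ for one of these $\fc$. We then sum over $t\in\fc$.

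\subsection{The divisors of $f(n)$}

Let $V$ be a finite set of primes containing those which divide $2\disc(f)$. A \emph{$V$-progression} is the set of elements of $n_0+\fm$ with prescribed signs, where $n_0\in\cO_V$ and $\fm$ is a fractional ideal supported on $V$. We write $\bP$ and $\bE$ for probability and mean over its elements $n$ with $\|n\|\leq x$. Let $\fa_i$ be the prime-to-$V$ part of $(n-\rho_i)\cO_K$, and put $\fa=\fa_1\fa_2\fa_3$. The $\fa_i$ are pairwise coprime integral ideals of norm at most $x^{1+o(1)}$.

A typical $\fa$ has divisors of norm far beyond $x$, which a sieve cannot reach. The next lemma avoids them for a positive proportion of $n$. Its proof follows Erd\H{o}s's method \cite{Erd} for integers with a divisor in a given interval.

\begin{lem}\label{anatomy}
There are $\eta,\theta,C_0>0$, depending only on $K$, with the following property. If $V$ contains all the primes of norm at most $C_0$, then on every $V$-progression the following hold together with probability at least $\eta/5$.
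\begin{enumerate}
\item[\rm(R1)] The ideal $\fa$ is square-free and different from $\cO_K$.
\item[\rm(R2)] The product of the prime factors of $\fa$ of norm at most $x^\theta$ has norm at most $x^{\eta/2}$.
\item[\rm(R3)] For all divisors $\fe_i\mid\fa_i$, we have $\prod_{i=1}^3\min\big(N\fe_i,N(\fa_i/\fe_i)\big)\leq x^{1-\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be small, and let $E$ be the event that $\fa_1$ has a prime factor with norm in $(x^{1-\eta},x^{1-\eta/2}]$. There is at most one such factor, so \eqref{count} and Mertens' theorem give
\[
\bP(E)=\log\frac{1-\eta/2}{1-\eta}+o(1)\geq\frac\eta2 .
\]
On $E$, the ideal $\fa_1$ has no prime factor with norm in $(x^{2\eta},x^{1/2}]$. Let $\fq$ be an ideal prime to $V$ with $N\fq\leq x^{3/4}$. Its prime factors in that range contribute $o(1)$ to $\sum1/N\fp$, so Lemma~\ref{sieve} gives
\begin{equation}\label{Eq}
\bP(E\text{ and }\fq\mid\fa_2)\ll\eta/N\fq .
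\end{equation}

We shall show that, on $E$, the ideal $\fa_2$ seldom has a square-free divisor with norm in $[x^{1/2-3\eta},x^{1/2+\eta}]$. Call such a divisor \emph{central}. Let $r\geq2$ be an integer, let $\Pi$ be the set of primes with norm in $(x^{2\eta},x^{1/(2r)}]$, and let $\omega_\Pi$ count prime factors in $\Pi$. Put
\[
\lambda=\sum_{\fp\in\Pi}\frac1{N\fp}=\log\frac1{4r\eta}+o(1).
\]
By \eqref{Eq}, the $r$-th factorial moment of $\omega_\Pi(\fa_2)$, restricted to $E$, is $O(\eta\lambda^r)$. If $\eta$ is so small that $\lambda\geq10r$, this gives
\[
\bP\big(E\text{ and }\omega_\Pi(\fa_2)>1.2\lambda\big)\ll1.1^{-r}\eta .
\]
Fix $r$, in terms of $K$ only, so that this probability is at most $\eta/10$.

Let $\fs$ be the product of the primes of norm at most $x^{2\eta}$ which divide $\fa_2$. By \eqref{Eq} we have $\bE[\one_E\log N\fs]\ll\eta^2\log x$. Hence
\[
\bP\big(E\text{ and }N\fs>x^{\eta^{0.9}}\big)\ll\eta^{1.1}.
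\]

Suppose that $N\fs\leq x^{\eta^{0.9}}$ and that $\fa_2$ has a central divisor. Then $\fa_2$ has a divisor in the set $\mathcal E$ of square-free ideals with norm in $[x^{1/2-4\eta^{0.9}},x^{1/2+\eta}]$ and with no prime factor of norm at most $x^{2\eta}$. For $\fe\in\mathcal E$, repeat the proof of \eqref{Eq}, giving in addition the weight $1/2$ to the class of $\rho_2$ at the primes of $\Pi$ not dividing $\fe$. This yields
\[
\bE\big[\one_E\,\one_{\fe\mid\fa_2}\,2^{-\omega_\Pi(\fa_2)}\big]\ll\eta^{3/2}\,\frac{2^{-\omega_\Pi(\fe)}}{N\fe}.
\]
By Lemma~\ref{sieve} for ideals, each dyadic range of norms contributes $O(\eta^{1/2}/(\eta\log x))$ to $\sum_{\fe\in\mathcal E}2^{-\omega_\Pi(\fe)}/N\fe$. There are $O(\eta^{0.9}\log x)$ such ranges. So the above means add up to $O(\eta^{1.9})$. Since $2^{1.2\lambda}\leq\eta^{-0.84}$, we obtain
\[
\bP(E\text{ and }\fa_2\text{ has a central divisor})\leq\frac\eta{10}+O(\eta^{1.1})+O(\eta^{1.06}).
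\]
Fix $\eta$ so that this is at most $\eta/5$. Then, with probability at least $3\eta/10$, the event $E$ holds and there is no central divisor.

The probability that $\fp^2\mid\fa_i$ is $O(N\fp^{-2}+N\fm/x)$, and it vanishes unless $N\fp\leq x^{1/2+o(1)}$. So $\fa$ is square-free outside an event of probability $O(1/C_0)+o(1)$. The logarithm of the norm in (R2) has mean $O(\theta\log x)$, so (R2) fails with probability $O(\theta/\eta)$. Choose $C_0$ and $\theta$ so that these two events have total probability at most $\eta/10$.

The remaining $n$ satisfy (R1) and (R2). The first minimum in (R3) is at most $x^{\eta+o(1)}$, because $E$ holds. The other two are at most $x^{1/2+o(1)}$. As there is no central divisor, the second is in fact less than $x^{1/2-3\eta}$. This gives (R3).
\end{proof}

\subsection{A first moment}

Enlarge $C_0$ so that it exceeds the norms of the class representatives $\fc$. Fix an admissible set $\Sigma$ containing all the primes of norm at most $C_0$, and put $\cO=\cO_\Sigma$. Let $\cL$ be a finite set of primes outside $\Sigma$, and let $V\supseteq\Sigma\cup\cL$ be finite. We consider $V$-progressions on which
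\begin{equation}\label{sq}
n-\rho_i\in K_\fp^{\times2}\qquad\text{for all }i\text{ and all }\fp\in V\setminus\Sigma .
\end{equation}

\begin{defi}
For each sign $\pm$, let $\Sel^\pm(n)$ be the group of $e\in K^\times/K^{\times2}$ such that:
\begin{enumerate}
\item[(S1)] $v_\fp(e)$ is even for every $\fp\notin\Sigma$ not dividing $\fa$;
\item[(S2)] there are $\kappa_1,\kappa_2,\kappa_3\in\cO^\times$ with $(\kappa_ie,\pm f(n))_\fp=1$ for all $i$ and all $\fp\mid\fa_i$;
\item[(S3)] $e$ is a square in $K_\fl$ for every $\fl\in\cL$.
\end{enumerate}
\end{defi}

These groups contain each $n-\rho_j$. Indeed, (S1) and (S3) follow from \eqref{sq}, and (S2) holds with $\kappa_i=\rho_i-\rho_j$ for $i\neq j$ and $\kappa_j=\mp f'(\rho_j)$.

\begin{prop}\label{moment}
There is $M$, depending only on $K$ and $\Sigma$, with the following property. If $\#\cL=M$, then on every $V$-progression satisfying \eqref{sq}, with probability at least $\eta/10$, condition {\rm(R1)} holds and both groups $\Sel^\pm(n)$ lie in the group generated by $\cO^\times$ and the $n-\rho_i$.
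\end{prop}

\begin{proof}
Suppose that $n$ satisfies (R1)--(R3), and that some $e\in\Sel^\pm(n)$ lies outside that group. The product of the primes outside $\Sigma$ at which $e$ has odd valuation is $\fe=\fe_1\fe_2\fe_3$, with $\fe_i\mid\fa_i$. Multiplying $e$ by $n-\rho_i$ replaces $\fe_i$ by $\fa_i/\fe_i$. By (R3) we may therefore assume that $N\fe\leq x^{1-\eta}$. Since $\cO$ is a PID, we may write
\[
e=ut_1t_2t_3,\qquad t_i=t(\fe_i),\quad u\in\cO^\times,
\]
and we have $\fe\neq\cO_K$. Let $\fe^\flat$ be the product of the prime factors of $\fe$ of norm at most $x^\theta$. By (R2), $N\fe^\flat\leq x^{\eta/2}$.

There are $O_\Sigma(1)$ choices for the sign and for $u,\kappa_1,\kappa_2,\kappa_3$ modulo squares. Fix them. By Lemma~\ref{anatomy}, it suffices to show that some triple $(\fe_1,\fe_2,\fe_3)$ arises in this way with probability $O_\Sigma(2^{-M})+o(1)$.

\medskip\noindent\emph{The probability of a given triple.} Let $\chi_i$ be the quadratic character of $K(\sqrt{\kappa_ie})/K$. It is non-trivial, since it ramifies at $\fe$. By (R1) and (S2), $n$ satisfies the following conditions.
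\begin{itemize}
\item For each $i$, $n\equiv\rho_i\pmod{\fe_i}$.
\item If $\fp$ divides $\fe_i$ and $\fe^\flat$, then $\kappa_ie$ and $f(n)$ are uniformizers at $\fp$ with a prescribed Hilbert symbol. This leaves $(N\fp-1)/2$ classes for $n$ modulo $\fp^2$.
\item If $\fp\notin V$, $\fp\nmid\fe$ and $\chi_i(\fp)=-1$, then $n\not\equiv\rho_i\pmod\fp$.
\end{itemize}
Let $\omega$ count prime factors. The first two conditions leave a proportion at most $2^{-\omega(\fe^\flat)}/N\fe$ of the classes modulo $\fe\fe^\flat$. This modulus has norm at most $x^{1-\eta/2}$, and $\omega(\fe)\leq\omega(\fe^\flat)+1/\theta$. In each of these classes, apply Lemma~\ref{sieve} to the third condition, with the primes of norm at most $x$, with $C=3/\eta$, and with $\nu_\fp=\sum_i(1-\chi_i(\fp))/2$. Put
\[
\Lambda(y)=\exp\sum_{\substack{\fp\notin V\\N\fp\leq y}}\frac1{N\fp},\qquad
\Xi_e(y)=\exp\sum_{\substack{\fp\notin V\\N\fp\leq y}}\frac{\chi_1(\fp)+\chi_2(\fp)+\chi_3(\fp)}{2N\fp},
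\]
and let $h$ be the multiplicative function on square-free ideals with $h(\fp)=\frac12\exp(3/(2N\fp))$. Note that $h(\fp)\leq1$ for $\fp\notin V$. The probability of the triple is then
\begin{equation}\label{triple}
\ll\ \Lambda(x)^{-3/2}\,\frac{h(\fe)}{N\fe}\,\Xi_e(x).
\end{equation}

For a fixed triple this tends to $0$ as $x\to\infty$. So we may ignore finitely many triples. By symmetry, suppose that $\fe_1$ has the largest norm, and that $y\leq N\fe_1<2y$, where $y$ is a power of $2$ which is large in terms of $V$. With $W=\exp\sum_{\fp\in V}1/N\fp$, we then have $\Lambda(y)\asymp(\log y)/W$.

\medskip\noindent\emph{Removing the primes above $y$.} The conductor of $\chi_i$ has norm $O_\Sigma(y^3)$. The Hadamard factorization \cite[Theorem~5.6]{IK} gives the one-sided bound $-\frac{L'}{L}(s,\chi_i)\leq O_\Sigma(\log y)$ for $1<s\leq2$, because the zeros contribute with a negative sign. Integrating from $1+1/\log x$ to $1+1/\log y$ gives
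\[
\sum_{y<N\fp\leq x}\frac{\chi_i(\fp)}{N\fp}=\log\frac{L(1+1/\log x,\chi_i)}{L(1+1/\log y,\chi_i)}+O(1)\leq O_\Sigma(1).
\]
Hence $\Xi_e(x)\ll_\Sigma\Xi_e(y)$.

\medskip\noindent\emph{Summing over the triples.} Fix $\fe_2$, $\fe_3$ and the ideal class of $\fe_1$. We sum over $t_1\in\fc$ with $\|t_1\|\ll y$. By (S3), $t_1$ is confined to a proportion $2^{-M}\prod_{\fl\in\cL}(1-1/N\fl)$ of the classes modulo $\prod_{\fl\in\cL}\fl$. In each of them, apply Lemma~\ref{sieve} with the following weights. For $\fp\in V\setminus(\Sigma\cup\cL)$, let $w_\fp$ be the indicator function of the non-zero classes. For $\fp\notin V$ with $N\fp\leq y$, let
\[
w_\fp(0)=h(\fp),\qquad w_\fp(t)=\exp\bigg(\frac1{2N\fp}\sum_{i=1}^3\Big(\frac{\kappa_iut\,t_2t_3}{\fp}\Big)\bigg)\quad(t\neq0).
\]
Then $h(\fe_1)\Xi_e(y)\leq\prod_\fp w_\fp(t_1)$. The Legendre symbols have mean $0$ in $t$, so $\nu_\fp=\frac12+O(1/N\fp)$ for $\fp\notin V$. Therefore
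\[
\sum_{y\leq N\fe_1<2y}\frac{h(\fe_1)}{N\fe_1}\,\Xi_e(y)\ \ll_\Sigma\ 2^{-M}W^{-1}\Lambda(y)^{-1/2}\ \ll\ \frac{2^{-M}}{(W\log y)^{1/2}},
\]
where the sum runs over the $\fe_1$ that can occur. Summing over the powers of $2$ up to $x$ gives $O_\Sigma(2^{-M}\Lambda(x)^{1/2})$. Finally, for $i=2,3$,
\[
\sum_{\fe_i}\frac{h(\fe_i)}{N\fe_i}\leq\prod_{\fp\notin V,\ N\fp\leq x}\Big(1+\frac{h(\fp)}{N\fp}\Big)\ll\Lambda(x)^{1/2}.
\]
The bounds \eqref{triple} thus add up to $O_\Sigma(2^{-M})+o(1)$, as required.
\end{proof}

\subsection{Non-trivial and trivial specializations}

We apply Proposition~\ref{moment} twice. In the first proof the primes of $\cL$ divide the conductor of $R_n$. In the second they are inverted.

\begin{proof}[Proof of Theorem~\ref{thC}]
Take $\Sigma\supseteq S$ as above, a set $\cL$ of $M$ conductor primes, and $V=\Sigma\cup\cL$. The elements of $b^{-j}\cO_K$ with the prescribed signs which satisfy \eqref{cond} on $\cL$ form a $V$-progression. It satisfies \eqref{sq}, and its density in $b^{-j}\cO_K$ does not depend on $j$. So a set of $n\in\cO_S$ of positive lower density satisfies \eqref{cond} and the conclusion of Proposition~\ref{moment}. By Proposition~\ref{genus} we may also require (G).

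For such $n$, (R1) shows that $v_\fp(f(n))\leq1$ outside $V$, and $d\cO=\fa\cO$. Let $e$ and $A$ be as in $(\star)$. For $\fp\mid\fa_i$ we have $A(n)\equiv A(\rho_i)\pmod\fp$. So $e\in\Sel^+(n)$, with $\kappa_i=A(\rho_i)$. Hence $(\star)$ holds, and Theorem~\ref{crit} gives \eqref{descent}.

The group $J(K)$ is finitely generated. If $I_K$ has even or infinite order, then $I_K\notin2^kJ(K)$ for large $k$. If $I_K$ has infinite order, there is $k_0$ such that $aI_K\in2^kJ(K)$ implies $2^{k-k_0}\mid a$ for all $k\geq k_0$. Applying \eqref{descent} to $aI$, where $a$ is the order of $I_n$, gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Take $\Sigma$ as above, any set $\cL$ of $M$ primes outside $\Sigma$, and $S_0=\Sigma\cup\cL$. Let $V=S\supseteq S_0$ and $j\geq2$. For $\fp\in S\setminus\Sigma$, let $\pi_\fp$ be a uniformizer and let $2a_\fp$ be the largest even integer not exceeding $jv_\fp(b)$. Require that $\pi_\fp^{2a_\fp}n\equiv1\pmod\fp$, and choose any signs. This defines a $V$-progression in $b^{-j}\cO_K$ which satisfies \eqref{sq}, and whose density is bounded below independently of $j$. So the conclusion of Proposition~\ref{moment} holds on a set of positive lower density. For these $n$, (R1) gives $R_n=\widetilde R_n$.

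Suppose that $\Pic(R_n)$ has an element of order $4$. We argue as R\'edei and Reichardt did \cite{RR}. Class field theory gives an unramified cyclic extension $H/F_n$ of degree $4$, in which the primes above $S$ split completely. Conjugation acts on $\Pic(R_n)$ by $-1$, since $\cO_S$ is a PID. So $H/K$ is Galois. The inertia group at a prime dividing $\fa$ has order $2$ and acts non-trivially on $F_n$, so the Galois group is dihedral of order $8$.

Write the biquadratic subfield of $H$ as $F_n(\sqrt e)$, with $e\in K^\times$. By the classical embedding criterion for dihedral extensions, the quaternion algebra $(e,ef(n))\simeq(e,-f(n))$ splits. The same is then true of $(ef(n),-f(n))$. Moreover, $H/K$ is unramified at the primes outside $\Sigma$ not dividing $\fa$, and the primes of $\cL$ split completely in it. Hence $e\in\Sel^-(n)$. After multiplying $e$ by $f(n)$ if necessary, we may assume that $e=u$ or $e=u(n-\rho_j)$ for some $j\in\{1,2,3\}$, with $u\in\cO^\times$.

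Now discard the finitely many negligible sets that Lemma~\ref{local} attaches to the polynomials $uf_1$, with $f_1$ a monic divisor of $f$ and $u\in\cO^\times/\cO^{\times2}$. If $e=u$, the lemma shows that $u$ is a square, which is absurd. If $e=u(n-\rho_j)$, let $i,i'$ be the other two indices. Apply the lemma to $u(X-\rho_j)$ and to $u(X-\rho_i)(X-\rho_{i'})$. It shows that
\[
u(\rho_i-\rho_j),\qquad u(\rho_{i'}-\rho_j),\qquad u(\rho_i-\rho_j)(\rho_{i'}-\rho_j)
\]
are squares. Taking the product, $u$ is a square. So both differences are squares, contrary to the hypothesis.
\end{proof}

\section{Curves of arbitrary genus}

Let $\overline S$ be the union of $S$ and the archimedean places. We say that $n$ is \emph{large} if $|n|_v$ exceeds a suitable constant for every $v\in\overline S$. Given $m\geq1$ and elements $n_v\in K_v^\times$, the large $n\in\cO_S$ such that $n\in n_vK_v^{\times m}$ for all $v\in\overline S$ have positive lower density. Indeed, for large $j$ they include almost all the elements, with suitable signs, of a coset of a sublattice of $b^{-j}\cO_K$ of bounded index.

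\subsection{Totally real fields}

Here we adapt the size argument of Soleng \cite{Sol} and Gillibert \cite{Gil}.

\begin{proof}[Proof of Theorem~\ref{thD}(a)]
The class $I_K$ has a Mumford representative $\langle A,Y-B\rangle$ with $A,B\in K[X]$ and $1\leq\deg A\leq g$. Choose an ideal $\fI\subseteq\cR_S$ in the class $I$ with this generic fibre. For some non-zero $t\in\cO_K$ we have
\[
tA\in\fI,\qquad t(Y-B)\in\fI,\qquad t\,\fI\bar\fI\subseteq A\cR_S .
\]
Let $n$ be large and totally negative, with odd valuation at each prime of $S$. Then $f(n)$ is also totally negative, with odd valuation at these primes. Write $|\cdot|_S$ for the product of the normalized absolute values at the places of $\overline S$. It is at least $1$ on $\cO_S\setminus\{0\}$.

Suppose that the image of $\fI$ in $R_n$ is generated by $\alpha=a+a'\sqrt{f(n)}$, with $a,a'\in\cO_S$. Then $N(\alpha)$ divides $t^2A(n)^2$, and $|N(\alpha)|_v\geq|a'|_v^2|f(n)|_v$ for all $v\in\overline S$. If $a'\neq0$, we get $|f(n)|_S\leq|tA(n)|_S^2$. This is impossible for large $n$, because $2\deg A<\deg f$. If $a'=0$, the second relation shows that $a$ divides $t$. The third then gives $|A(n)|_S\leq|t|_S^3$, which is impossible for large $n$ because $\deg A\geq1$.
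\end{proof}

\subsection{Rational torsion and Artin reciprocity}

Specializing \'etale covers of a curve is a known source of unramified extensions; see for instance Mestre \cite{Mes}. We compute the Artin symbol of $I_n$ in such an extension.

Assume that $J[m]\subseteq J(K)$, and that $\cO_S$ is a PID in which $2m\disc(f)$ is a unit. For a finite extension $F/K$ and $P\in J(F)$, the Kummer class of $P$ is a homomorphism from the absolute Galois group of $F$ to $J[m]$. We view it as a character $\psi_P$ of the id\`ele class group, with local components $\psi_{P,w}$. It is unramified outside $\overline S$, and $\psi_{P,w}=0$ when $P\in mJ(F_w)$. Its restriction to the id\`eles of $K$ is $\psi_{\Tr P}$. We embed the curve in $J$ by means of its point at infinity.

\begin{prop}\label{artin}
Let $n\in\cO_S$ be large, and let $P_n=(n,\sqrt{f(n)})$. Then $\psi_{P_n}$ factors through $\Pic(\widetilde R_n)$, and
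\[
\psi_{P_n}(I_n)=-\sum_{v\in\overline S}\psi_{I_K,v}(n).
\]
\end{prop}

\begin{proof}
At each place above $\overline S$ the point $P_n$ is close to $0$, hence divisible by $m$. This proves the first assertion.

The scheme $\Spec(\cR_S)$ is regular and its fibres are principal prime divisors. So it suffices to treat the case where $I$ is the ideal of the closure $\overline Q$ of a closed point $Q=(x_Q,y_Q)$ of the generic fibre. Then $I_K=\Tr Q$. Multiplication by $m$ on the abelian scheme extending $J$ pulls back to an \'etale cover of $\Spec(\cR_S)$ with group $J[m]$. Let $\varphi_z\in J[m]$ be the Frobenius of a closed point $z$ in this cover.

Let $\Gamma$ be the curve $X=n$, whose normalization is $\Spec(\widetilde R_n)$. We compute the intersection numbers of $\Gamma$ and $\overline Q$ on the normalization of each curve in turn:
\[
\psi_{P_n}(I_n)=\sum_z(\Gamma\cdot\overline Q)_z\,\varphi_z=\sum_w\psi_{Q,w}(n-x_Q).
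\]
Here $w$ runs over the primes of $K(Q)$, not above $S$, at which $x_Q$ is integral. At the other primes not above $S$, the point $Q$ reduces to $0$, so $\psi_{Q,w}=0$. By Artin reciprocity, the last sum is the opposite of the same sum over the places above $\overline S$. At these places $(n-x_Q)/n$ is an $m$-th power, since $n$ is large. The formula follows by restricting $\psi_Q$ to the id\`eles of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}(b)]
The character $\psi_{I_K}$ is non-zero, because $I_K\notin mJ(K)$. If all its components at $\overline S$ vanished, it would factor through $\Pic(\cO_S)=0$. So there are $n_v\in K_v^\times$ with $\sum_{v\in\overline S}\psi_{I_K,v}(n_v)\neq0$. By Proposition~\ref{artin}, $I_n\neq0$ in $\Pic(\widetilde R_n)$ for all large $n$ which lie in every $n_vK_v^{\times m}$.

For the last assertion, we must find $m$ with $I_K\notin mJ(K(J[m]))$. Let $\ell$ be a prime number. By Bogomolov \cite{Bog}, there is $c\geq1$ such that the Galois image on the $\ell$-adic Tate module of $J$ contains every homothety congruent to $1$ modulo $\ell^c$. Let $m=\ell^k$ with $k\geq c$.

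If $I_K$ has infinite order, Sah's lemma shows that $\ell^c$ kills $H^1(K(J[m])/K,J[m])$. So $I_K\in mJ(K(J[m]))$ would give $\ell^cI_K\in\ell^kJ(K)$, which is false for large $k$. If $I_K$ has finite order, take $\ell$ dividing that order, and let $L\neq0$ be the $\ell$-primary part of $I_K$. The homothety $1+m$ fixes $J[m]$, and it sends every $L'$ with $mL'=L$ to $L'+L$. So $L$, and hence $I_K$, is not divisible by $m$ over $K(J[m])$.
\end{proof}

\end{document}
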